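\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[text={6.2in,7.9in},centering]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ctem}{C_{\mathrm{tem}}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A supermartingale proof of instantaneous shrinking of supports\\ for stochastic PDEs}
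\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u\ge0$ solve
\[
\partial_tu=a(t,x)\,\partial_x^2u+b(t,x)\,\partial_xu+c(t,x)\,u+\sigma(u)\,\xi(t,x)
\]
on the line, with random coefficients, space-time white noise $\xi$, and a noise coefficient such as $\sigma(u)=u^\gamma$, $0<\gamma<1$. Han, Kim and Yi proved that $u(t)$ has compact support for all $t>0$ if uniqueness in law holds and the initial state has finite mass and, when $\gamma>1/2$, a sufficiently high moment. We give a short proof that uses only It\^o calculus. One supermartingale bounds the probability of survival on a unit interval by a constant times the nearby initial mass, and the Borel--Cantelli lemma finishes the argument. The proof needs neither uniqueness in law nor the moment condition: finite mass suffices for every $\gamma\in(0,1)$ and every nonnegative solution. We also give a shorter proof of the accompanying existence theorem for measure-valued initial data.
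\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper concerns the way in which sublinear noise removes the tails of an initial state. The equation is
\begin{equation}\label{eq:SPDE}
\partial_tu=Lu+\sigma(u)\xi\quad\text{on }(0,T]\times\R,\qquad u(0)=\mu_0,
\end{equation}
where $\xi$ is space-time white noise, $\mu_0$ is a nonnegative function or measure, and
\[
L=a(t,x)\partial_x^2+b(t,x)\partial_x+c(t,x)
\]
is uniformly elliptic with predictable coefficients. All solutions of \eqref{eq:SPDE} considered here are nonnegative. The basic example is
\begin{equation}\label{eq:model}
\partial_tu=\partial_x^2u+u^\gamma\xi,\qquad 0<\gamma<1.
\end{equation}
We approach the support of $u$ through a local question.
\begin{quote}
\emph{If there is little initial mass near a unit interval, how likely is the solution to be nonzero on that interval after a given positive time?}
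\end{quote}

Most earlier work shows that a compact initial support stays compact. This is the \emph{compact support property} (CSP). For \eqref{eq:model} it is due to Iscoe \cite{Isc88} when $\gamma=1/2$, which is super-Brownian motion, to Shiga \cite{Shi94} when $\gamma<1/2$, and to Mueller and Perkins \cite{MP92} when $1/2<\gamma<1$. It fails at $\gamma=1$ \cite{Mue91}. Krylov \cite{Kry97} found a proof that allows random operators, and his method was extended to colored and stable noises in \cite{HKY23,Hug25}. Recent results treat lattice systems \cite{HO26} and irregular drifts \cite{MW26}.

The immediate appearance of a compact support from noncompact data is called \emph{instantaneous shrinking}. Evans and Knerr \cite{EK79} proved it for deterministic equations with strong absorption. For super-Brownian motion it holds whenever the initial mass is finite \cite[Corollary III.1.4]{Per02}. The general stochastic result, and the work closest to ours, is due to Han, Kim and Yi \cite{HKY26}. They prove instantaneous shrinking for \eqref{eq:SPDE} under the assumption of uniqueness in law, which for \eqref{eq:model} is known when $\gamma\ge1/2$ \cite{Myt98,Per02}. When $\gamma>1/2$ they also assume that $\mu_0$ has a moment of order greater than $(2\gamma-1)/(2-2\gamma)$.

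Their proof constructs a coupled pair of equations, one started from a compactly supported piece of the data and one from the tail. The first is handled by the CSP theorems of \cite{Kry97,HKY23}. The second is shown to die out, with the help of supremum bounds from $L_p$-theory. Uniqueness in law transfers the conclusion to the given solution. Initial measures require a further regularization and a restart.

We work directly with the given solution and need none of these steps. In the model case the outcome is as follows.

\begin{thmA}
Let $\gamma\in(0,1)$ and let $\mu_0$ be a finite nonnegative measure. Then \eqref{eq:model} has a nonnegative solution starting from $\mu_0$. Every such solution almost surely has compact support at all positive times.
\end{thmA}

The general statements are Theorems \ref{thm:CSP} and \ref{thm:existence}. Together they contain both main theorems of \cite{HKY26}; see Remark \ref{rem:comparison}.

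Here is the idea. Suppose that $\sigma(z)^2\gtrsim z^\lambda$ for $z\le1$, with $1<\lambda<2$. We test the equation against a function $\phi$ that is very large on $[t_0,T]\times[-1,1]$ and comparable to $e^{-|x|}$ away from this box. The mass $X=\int\phi u\,\ud x$ has quadratic variation rate $Q=\int\phi^2\sigma(u)^2\,\ud x$. For a suitable $\phi$, the troublesome part of its drift is at most a constant times $\int_{-2}^2u\phi^{2/\lambda}\,\ud x$. By Young's inequality, the set $\{u\le1\}$ contributes at most $X^{1-\lambda}Q+NX$. Since $z^{1-\lambda}$ is integrable at zero, the term $X^{1-\lambda}Q$ is cancelled by passing to a concave function $F(X)$ with $F(z)\sim z$ at zero. On $\{u>1\}$ the noise may be too weak, so we add to $X$ the $H^{-1}$ energy of $\phi u$. Its drift contains a multiple of $-\int\phi^2u^2\,\ud x$, which absorbs the rest. Optional stopping then gives
\[
\P\bigl(u\not\equiv0\text{ on }[t_0,T]\times[y-1,y+1]\bigr)\le N\,\E\int_\R e^{-|x-y|}\,\mu_0(\ud x).
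\]
The bound is linear in $\mu_0$, so finite mass makes it summable over $y\in\Z$.

The ingredients have precedents. Barriers that blow up like a power go back to Keller and Osserman \cite{Kel57,Oss57}. Singular test functions are used for support and hitting problems in \cite{Isc88,DIP89,Shi94}, and for super-Brownian motion they give bounds linear in the initial measure. Concave functions of the total mass give extinction criteria in \cite[Proposition A.4]{KKMS23} and \cite{HKY26}; our $F$ is a scale function in Feller's sense. It\^o's formula for the $H^{-1}$ norm belongs to the variational theory of SPDEs \cite{KR81}. What we add is their combination in a single supermartingale.

For existence we use the usual compactness scheme, as in \cite{MP92,Shi94,HKY26}. Only this part needs $L_p$-theory. We estimate $t^{9/10}u$, a variant of the time cutoff in \cite[Proposition 7.1]{HKY26}. This gives at once tightness and uniform integrability up to time zero. It replaces the regularity bootstrap and the stopping-time analysis of \cite[Section 6]{HKY26}.

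Section \ref{sec:main} contains the statements and Section \ref{sec:prelim} the preliminaries. Sections \ref{sec:energy} and \ref{sec:extinction} prove instantaneous shrinking, and Section \ref{sec:existence} proves existence.

\paragraph{Notation.}
We write $(f,g)=\int_\R fg\,\ud x$, $(\mu,g)=\int_\R g\,\ud\mu$, and $\|\cdot\|_p$ for the norm of $L_p(\R)$. The letter $N$ stands for finite nonrandom constants, not always the same. The centered Gaussian density of variance $1/n$ is denoted by $\Theta_n$. For a positive function $\phi(t,x)$ we put
\[
[\phi]:=\phi+|\partial_t\phi|+|\partial_x\phi|+|\partial_x^2\phi|.
\]
The weight $\zeta(x):=1/\cosh x$ satisfies $[\zeta]\le3\zeta$, $\zeta\le2e^{-|x|}$ and $\|\zeta\|_2^2=2$.

\section{Main results}\label{sec:main}

Fix $T>0$. We work on filtered probability spaces $(\Omega,\cF,\{\cF_t\},\P)$ satisfying the usual conditions. The noise $\xi$ is white relative to $\{\cF_t\}$, and stochastic integrals are those of \cite{Wal86}. The initial state $\mu_0$ is a nonnegative $\cF_0$-measurable random Radon measure. A function $u_0$ is identified with $u_0(x)\,\ud x$.

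\begin{assumption}\label{asp:sigma}
The coefficient $\sigma:\R\to[0,\infty)$ is continuous and vanishes on $(-\infty,0]$. For some $K\ge1$ and $\lambda\in(1,2)$,
\begin{enumerate}[(i)]
\item $\sigma(z)\le K(1+z)$ for $z\ge0$;
\item $\sigma(z)^2\ge z^\lambda/K$ for $0\le z\le1$.
\end{enumerate}
\end{assumption}

Condition (ii) becomes weaker as $\lambda$ increases, so nothing is lost by excluding $\lambda=1$. In particular, $\sigma(z)=z_+^\gamma$ is allowed for every $\gamma\in(0,1)$.

\begin{assumption}\label{asp:L}
The random fields $a,b,c$ are predictable. For some constant $\nu\ge1$ and all $(\omega,t)$,
\[
a(t,\cdot)\ge\nu^{-1},\qquad
\|a(t,\cdot)\|_{C^2(\R)}+\|b(t,\cdot)\|_{C^1(\R)}+\|c(t,\cdot)\|_{C(\R)}\le\nu,
\]
where $C^k(\R)$ is the space of functions with bounded continuous derivatives up to order $k$.
\end{assumption}

Solutions are defined in Definition \ref{def:solution}.

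\begin{theorem}[Instantaneous shrinking]\label{thm:CSP}
Let Assumptions \ref{asp:sigma} and \ref{asp:L} hold, and let $\mu_0(\R)<\infty$ almost surely. Let $u$ be any nonnegative solution of \eqref{eq:SPDE}. Then, almost surely, for every $t_0\in(0,T)$ there is $R<\infty$ such that
\[
u(t,x)=0\qquad\text{for all }t\in[t_0,T]\text{ and }|x|\ge R.
\]
\end{theorem}

For existence we assume, as in \cite{HKY26}, that $(a,b,c)$ is a random element of the Polish space
\[
\cC:=C([0,T];C^2_{\rm loc}(\R))\times C([0,T];C^1_{\rm loc}(\R))\times C([0,T];C_{\rm loc}(\R)).
\]
Also as in \cite{HKY26}, only the joint law of $(\mu_0,a,b,c)$ is prescribed.

\begin{theorem}[Existence]\label{thm:existence}
Let Assumptions \ref{asp:sigma} and \ref{asp:L} hold, let $(a,b,c)$ be $\cC$-valued, and let $\mu_0(\R)<\infty$ almost surely. Then some filtered probability space carries a copy of $(\mu_0,a,b,c)$, a space-time white noise, and a nonnegative solution $u\in C((0,T];\Ctem)$ of \eqref{eq:SPDE}.
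\end{theorem}

\begin{remark}\label{rem:comparison}
These results contain \cite[Theorems 2.6 and 2.10]{HKY26}. That paper assumes $\sigma(z)\le N(z^\gamma+z)$, which gives (i). It also assumes, for some $\lambda\in[1,2)$, that $\sigma(z)^2-\sigma(z')^2\ge c_R(z-z')^\lambda$ whenever $0\le z'\le z\le R$. Taking $z'=0$ and $R=1$ gives (ii). Each of its moment conditions implies $\mu_0(\R)<\infty$ almost surely. Its Sobolev conditions on the initial state and its uniqueness assumptions are not needed.
\end{remark}

\begin{remark}
Finite mass cannot be dropped. For \eqref{eq:model} with $\gamma=1/2$ and nonrandom $u_0\in\Ctem$, the Laplace functional of super-Brownian motion \cite{Per02} gives
$\E e^{-(u(t),1)}=\exp\bigl(-(u_0,1)/(1+t/2)\bigr)$.
If $u_0$ has infinite mass, then so does $u(t)$ almost surely, and its support is unbounded.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

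The space $\Ctem$ consists of the continuous functions $f$ on $\R$ for which all the norms $\sup_x|f(x)|e^{-r|x|}$, $r>0$, are finite. It carries the topology of these norms. We write $L^*\varphi=\partial_x^2(a\varphi)-\partial_x(b\varphi)+c\varphi$.

\begin{definition}[Solution]\label{def:solution}
A nonnegative solution of \eqref{eq:SPDE} is an adapted process $u\ge0$ with paths in $C((0,T];\Ctem)$ such that, for every $\varphi\in C_c^\infty(\R)$, almost surely for all $t\in(0,T]$,
\begin{equation}\label{eq:weak}
(u(t),\varphi)=(\mu_0,\varphi)+\int_0^t(u(r),L^*\varphi)\,\ud r+\int_0^t\!\!\int_\R\varphi\,\sigma(u)\,\xi(\ud r,\ud x).
\end{equation}
The integrals are required to exist; in particular, $\int_0^T\|\varphi\,\sigma(u(r))\|_2^2\,\ud r<\infty$ almost surely.
\end{definition}

This covers solutions in $C([0,T];\Ctem)$ started from a function.

The rest of this section is used only in Section \ref{sec:existence}. Let $H_p^\eta=(1-\partial_x^2)^{-\eta/2}L_p(\R)$, and let $\cH$ be Krylov's space $\cH_8^{2/5}(T)$. Its elements are the predictable processes $w\in L_8(\Omega\times[0,T];H_8^{2/5})$ with $w(0)\in L_8(\Omega;H_8^{3/20})$ and
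\[
\ud w=f\,\ud t+\sum_kg^k\,\ud\beta^k_t,\qquad
(f,g)\in L_8\bigl(\Omega\times[0,T];H_8^{-8/5}\times H_8^{-3/5}(\ell_2)\bigr).
\]
Here the Brownian motions $\beta^k$ are the coordinates of $\xi$ in an orthonormal basis of $L_2(\R)$.

\begin{theorem}[Equations with Lipschitz noise coefficient, \cite{Kry99}]\label{thm:Krylov}
Let Assumption \ref{asp:L} hold. Let $w_0$ be $\cF_0$-measurable, let $f(t,x)$ and $g(t,x,z)$ be predictable, and let $g$ be $\Lambda$-Lipschitz in $z$. Suppose that
\[
I:=\E\|w_0\|_{H_8^{3/20}}^8+\E\int_0^T\Bigl(\|f(t)\|_{H_8^{-8/5}}^8+\|g(t,\cdot,0)\|_8^8\Bigr)\ud t<\infty.
\]
Then the equation $\partial_tw=Lw+f+g(t,x,w)\xi$, $w(0)=w_0$, has a unique solution in $\cH$. For an absolute H\"older exponent $\delta>0$,
\[
\E\|w\|_{C^\delta([0,T]\times\R)}^8\le N(\nu,\Lambda,T)\,I.
\]
If $w_0\ge0$, $f=0$, and $g=g(z)$ is nonrandom with $g(0)=0$, then $w\ge0$.
\end{theorem}

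Solvability and the estimate in $\cH$ are \cite[Theorem 5.1 and Lemma 8.4]{Kry99}. The H\"older bound follows from \cite[Theorem 7.2]{Kry99} and the Sobolev embedding, because $8\cdot\frac25>3$. For nonnegativity see \cite[Theorem 5.12 and Section 8.4]{Kry99} or \cite[Lemma A.7]{HKY23}.

\section{The energy identity and a priori estimates}\label{sec:energy}

In this section $u$ is a nonnegative solution and $N$ depends only on $K,\nu,T$. The lower bound in Assumption \ref{asp:sigma}(ii) is not used.

\subsection{Mass and energy}

Let $s\in(0,T)$; if $u\in C([0,T];\Ctem)$, we also allow $s=0$. Let $\ell\ge1$, and let $\phi>0$ be a smooth nonrandom function on $[s,T]\times\R$ such that $[\phi]/\zeta$ is bounded. At each time in $[s,T]$ set
\begin{equation}\label{eq:objects}
v:=\phi u,\qquad h:=e^{-\ell|\cdot|}*v,\qquad X:=(v,1),\qquad V:=(v,h),\qquad Q:=\|\phi\,\sigma(u)\|_2^2.
\end{equation}
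We call $X$ the mass and $V$ the energy. Since $v\ge0$,
\begin{equation}\label{eq:h}
0\le h\le X,\qquad 0\le V\le X^2,\qquad|\partial_xh|\le\ell X,\qquad\partial_x^2h=\ell^2h-2\ell v.
\end{equation}

\begin{lemma}\label{lem:Ito}
On $[s,T]$,
\[
\ud X=A\,\ud t+\int_\R\phi\,\sigma(u)\,\xi(\ud t,\ud x),\qquad
\ud V=B\,\ud t+\int_\R2h\,\phi\,\sigma(u)\,\xi(\ud t,\ud x),
\]
where, with $N=N(\nu)$,
\[
|A|\le N(u,[\phi]),\qquad B\le Q-\frac{4\ell}{\nu}\|v\|_2^2+N\ell^2X\,(u,[\phi]).
\]
\end{lemma}

\begin{proof}
On $[s,T]\times\R$, both $u[\phi]$ and $\phi\,\sigma(u)$ are bounded by a finite random multiple of $e^{-|x|/2}$. A cutoff in $x$ and Riemann sums in $t$ therefore extend \eqref{eq:weak} to the test function $\phi(t,x)\psi(x)$, for any $\psi\in C_b^\infty(\R)$:
\begin{gather*}
\ud(v,\psi)=(u,\cA\psi)\,\ud t+\int_\R\psi\,\phi\,\sigma(u)\,\xi(\ud t,\ud x),\\
\cA\psi:=a\phi\,\psi''+\bigl(2\partial_x(a\phi)-b\phi\bigr)\psi'+(\partial_t\phi+L^*\phi)\psi.
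\end{gather*}
The coefficients of $\cA$ are bounded by $N[\phi]$. Taking $\psi=1$ proves the claim for $X$.

For $V$, put $G_n:=\Theta_n*e^{-\ell|\cdot|}$ and $h_n:=G_n*v=\Theta_n*h$. By Fourier inversion,
\[
(v,h_n)=\int_\R\bigl\{(v,\cos(k\,\cdot))^2+(v,\sin(k\,\cdot))^2\bigr\}\frac{\ell\,e^{-k^2/(2n)}}{\pi(\ell^2+k^2)}\,\ud k.
\]
Apply It\^o's formula to the two squares and integrate in $k$ by the stochastic Fubini theorem:
\[
\ud(v,h_n)=\bigl\{2(u,\cA h_n)+G_n(0)Q\bigr\}\ud t+\int_\R2h_n\,\phi\,\sigma(u)\,\xi(\ud t,\ud x).
\]
By \eqref{eq:h}, along each path $h$, $\partial_xh$ and $\partial_x^2h$ are bounded and continuous, so their mollifications converge boundedly and pointwise. Also $G_n(0)\to1$. Dominated convergence gives the formula for $V$ with $B=2(u,\cA h)+Q$. Substituting \eqref{eq:h} yields
$2(u,\cA h)\le-4\ell(av,v)+N\ell^2X(u,[\phi])$.
\end{proof}

\subsection{Bounds on the weighted mass}

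In this subsection $\phi=\zeta$, so that $X_t=(u(t),\zeta)$. Definition \ref{def:solution} imposes no growth bound on $u$ that is uniform as $t\downarrow0$. Part (i) of the next lemma rules out mass entering from infinity at time zero; it is trivial when $u\in C([0,T];\Ctem)$. Part (ii) is needed only for existence.

\begin{lemma}\label{lem:powers}
{\rm(i)} Almost surely, $\sup_{0<t\le T}X_t<\infty$.

{\rm(ii)} If $u\in C([0,T];\Ctem)$, then $\E X_t^8\le N(1+\E X_0^8)$ for all $t\le T$.
\end{lemma}

\begin{proof}
Let $p\in\{-1,4\}$ and $\ell:=30\nu K^2$. Put $W:=1+2X^2\pm V$, with the sign of $p$. By \eqref{eq:h} and Lemma \ref{lem:Ito},
\[
1+X^2\le W\le1+3X^2,\qquad
\ud\langle W\rangle=\|(4X\pm2h)\zeta\sigma(u)\|_2^2\,\ud t\le36\,WQ\,\ud t,
\]
and $W$ has drift $4XA+2Q\pm B$. Since $|p-1|\le3$, the drift of $W^p$ is at most
\[
|p|W^{p-1}\bigl(4X|A|+B+56Q\bigr)\le|p|W^{p-1}\bigl(NX^2+57Q-120K^2\|v\|_2^2\bigr)\le NW^p.
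\]
The last step uses $Q\le2K^2(2+\|v\|_2^2)$. Hence $Y_t:=e^{-Nt}W_t^p$ is a positive local supermartingale on $[s,T]$. Taking $p=4$ and $s=0$ proves (ii).

For $p=-1$, $Y$ is a bounded supermartingale. Stopping it when $X$ first reaches $[R,\infty)$ gives
\[
\E\Bigl[Y_T\,;\ \max_{s\le t\le T}X_t\ge R\Bigr]\le R^{-2}.
\]
Let $s\downarrow0$ and then $R\to\infty$. Since $Y_T>0$, this proves (i).
\end{proof}

\begin{lemma}\label{lem:mean}
For $0<t\le T$, we have $\E(u(t),\zeta)\le N\,\E(\mu_0,\zeta)$.
\end{lemma}

\begin{proof}
Assume that the right side is finite. Let $\tau_R:=\inf\{t:\int_0^tX_r\,\ud r\ge R\}\wedge T$. By Lemma \ref{lem:powers}(i), $\tau_R>0$, and $\tau_R=T$ for large $R$. Take $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1=\chi(0)$, and use \eqref{eq:weak} with $\varphi_n=\zeta\chi(\cdot/n)$. Since $|L^*\varphi_n|\le N\zeta$ and $u\ge0$, the stochastic integral stopped at $\tau_R$ is bounded below by $-(\mu_0,\zeta)-NR$. Its mean is therefore nonpositive. Letting $n\to\infty$, Fatou's lemma gives
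\[
\E X_{t\wedge\tau_R}\le\E(\mu_0,\zeta)+N\,\E\int_0^{t\wedge\tau_R}X_r\,\ud r\le\E(\mu_0,\zeta)+N\int_0^t\E X_{r\wedge\tau_R}\,\ud r.
\]
The middle expression is bounded in $t$. Apply Gronwall's inequality and let $R\to\infty$.
\end{proof}

\section{Local extinction and proof of Theorem \ref{thm:CSP}}\label{sec:extinction}

We now answer the question in the introduction.

\begin{proposition}\label{prop:local}
Let Assumptions \ref{asp:sigma} and \ref{asp:L} hold, and let $t_0\in(0,T)$. There is $N=N(\lambda,K,\nu,t_0,T)$ such that, for every nonnegative solution $u$ and every $y\in\R$,
\[
\P\bigl(u\not\equiv0\text{ on }[t_0,T]\times[y-1,y+1]\bigr)\le N\,\E\int_\R e^{-|x-y|}\,\mu_0(\ud x).
\]
\end{proposition}

\begin{proof}
The assumptions are invariant under translation in $x$, so we take $y=0$. Put $s:=t_0/2$ and $D:=[t_0,T]\times[-1,1]$.

\medskip
\emph{Step 1: The test function.}
Fix a smooth $\rho:[s,T]\times\R\to[0,1]$ that vanishes on $D$ and equals $1$ when $t=s$ or $|x|\ge2$. For $\ep\in(0,1)$ define
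\[
\phi:=\zeta\,(\ep+\rho)^{-m},\qquad m:=\frac{2\lambda}{2-\lambda}.
\]
Constants below do not depend on $\ep$. We have $\phi(s,\cdot)\le\zeta$, and $\phi=\ep^{-m}\zeta$ on $D$. Since $m+2=2m/\lambda$, differentiation gives
\begin{equation}\label{eq:barrier}
[\phi]\le3\phi\quad\text{if }|x|>2,\qquad
[\phi]\le N(\ep+\rho)^{-m-2}\le N\phi^{2/\lambda}\quad\text{if }|x|\le2.
\end{equation}
Use the notation \eqref{eq:objects} with this $\phi$ and $\ell=1$, and set
\[
Z:=\ep+X+V,\qquad\tau:=\inf\{t\in[s,T]:Z_t\ge1\}\wedge T.
\]

\medskip
\emph{Step 2: The drift of $Z$.}
Let $\eta>0$. Where $u\le1$, apply Young's inequality $r\le\eta r^\lambda+N_\eta$ to $r=u\phi^{2/\lambda}/Z$. With Assumption \ref{asp:sigma}(ii), this gives
\[
u\phi^{2/\lambda}\le\eta Z^{1-\lambda}\phi^2u^\lambda+N_\eta Z\le\eta KZ^{1-\lambda}\phi^2\sigma(u)^2+N_\eta Z.
\]
Where $u>1$, we use $1<2/\lambda<2$ to get
\[
u\phi^{2/\lambda}\le u(\eta\phi^2+N_\eta\phi)\le\eta v^2+N_\eta v.
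\]
Integrate over $[-2,2]$ and use \eqref{eq:barrier} and $X\le Z$:
\[
(u,[\phi])\le N\eta\bigl(Z^{1-\lambda}Q+\|v\|_2^2\bigr)+N_\eta Z,
\]
where $N$ does not depend on $\eta$. Before time $\tau$ we have $X\le Z\le1$, and hence $Q\le Z^{1-\lambda}Q$. Fixing $\eta$ small, we conclude from Lemma \ref{lem:Ito} that the drift of $Z$ satisfies
\begin{equation}\label{eq:drift}
A+B\le Q-\frac4\nu\|v\|_2^2+N(u,[\phi])\le2Z^{1-\lambda}Q+NZ\qquad\text{on }[s,\tau).
\end{equation}
Since $h\ge0$, we also have
\begin{equation}\label{eq:bracket}
\ud\langle Z\rangle=\|(1+2h)\phi\,\sigma(u)\|_2^2\,\ud t\ge Q\,\ud t.
\end{equation}

\medskip
\emph{Step 3: The supermartingale.}
Define
\[
F(z):=\int_0^z\exp\Bigl(-\frac{4r^{2-\lambda}}{2-\lambda}\Bigr)\ud r.
\]
This function is bounded and increasing, and for $z>0$,
\[
F''(z)=-4z^{1-\lambda}F'(z),\qquad zF'(z)\le F(z)\le z.
\]
It\^o's formula applies to $F(Z)$ because $Z\ge\ep$. By \eqref{eq:drift} and \eqref{eq:bracket}, its drift on $[s,\tau)$ is at most
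\[
F'(Z)\bigl(2Z^{1-\lambda}Q+NZ\bigr)+\tfrac12F''(Z)Q=NZF'(Z)\le NF(Z).
\]
Thus $e^{-N(t\wedge\tau)}F(Z_{t\wedge\tau})$ is a bounded supermartingale on $[s,T]$, and
\[
F(1)\,\P\Bigl(\max_{[s,T]}Z\ge1\Bigr)\le e^{NT}\,\E F(Z_s).
\]
Now $F(Z_s)\le N\min\{1,\ep+X_s+X_s^2\}\le N(\ep+2X_s)$ and $X_s\le(u(s),\zeta)$. By Lemma \ref{lem:mean},
\begin{equation}\label{eq:maximal}
\P\Bigl(\max_{[s,T]}Z\ge1\Bigr)\le N\ep+N\,\E(\mu_0,\zeta).
\end{equation}
If $u\not\equiv0$ on $D$, then by continuity $\int_{-1}^1\zeta u(t)\,\ud x>0$ for some $t\in[t_0,T]$. For this $t$ and all small $\ep$, we have $Z_t\ge\ep^{-m}\int_{-1}^1\zeta u(t)\,\ud x\ge1$. The proposition follows from \eqref{eq:maximal} and Fatou's lemma along $\ep=1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CSP}]
Since $\sigma(0)=0$, multiplying $u$ and $\mu_0$ by the indicator of $\{\mu_0(\R)\le k\}\in\cF_0$ gives another solution. These events exhaust $\Omega$ up to a null set, so we may assume that $\E\mu_0(\R)<\infty$. By Proposition \ref{prop:local},
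\[
\sum_{j\in\Z}\P\bigl(u\not\equiv0\text{ on }[t_0,T]\times[j-1,j+1]\bigr)\le N\,\E\mu_0(\R)<\infty.
\]
By the Borel--Cantelli lemma, $u$ almost surely vanishes on all but finitely many of these boxes. Take $t_0=T/n$ for $n=2,3,\dots$.
\end{proof}

\section{Construction of solutions and proof of Theorem \ref{thm:existence}}\label{sec:existence}

Write $\cD=(\mu_0,a,b,c)$ for the data. We may assume that $\mu_0(\R)$ is bounded by a constant. Indeed, the law of $\cD$ is a countable mixture of laws with this property. Solutions for these laws combine to a solution on the disjoint union of their probability spaces, with the index $\cF_0$-measurable. Constants in this section may depend on the bound for $\mu_0(\R)$.

\subsection{A time-weighted estimate}

Take a white noise independent of $\cD$, and let $\cD$ be $\cF_0$-measurable. Set
\[
\sigma_n(z):=\inf_{z'\in\R}\{\sigma(z')+n|z-z'|\}.
\]
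Then $\sigma_n$ is Lipschitz, $0\le\sigma_n\le\sigma$, and $\sigma_n\to\sigma$ locally uniformly. Theorem \ref{thm:Krylov} gives a nonnegative solution $u_n\in\cH$ of
\[
\partial_tu_n=Lu_n+\sigma_n(u_n)\xi,\qquad u_n(0)=\Theta_n*\mu_0.
\]
Its paths are bounded and H\"older continuous, so they lie in $C([0,T];\Ctem)$.

\begin{lemma}\label{lem:uniform}
Let $\kappa=9/10$, $q=21/10$, and $D_j=[0,T]\times[j-1,j+1]$. Then
\[
\sup_{n\ge1,\ j\in\Z}\Bigl(\E\|t^\kappa u_n\|_{C^\delta(D_j)}^8+\E\int_{D_j}u_n^q\,\ud x\,\ud t\Bigr)<\infty.
\]
\end{lemma}

\begin{proof}
By translation it suffices to treat $j=0$. Put $X_t=(u_n(t),\zeta)$. Lemma \ref{lem:powers}(ii), applied with $\sigma_n$, gives $\E X_t^8\le N$ uniformly in $n$ and $t$. The process $w:=t^\kappa\zeta u_n$ satisfies $w(0)=0$ and
\[
\partial_tw=\widetilde Lw+f+\theta\,(w+t^\kappa\zeta)\,\xi,\qquad
f:=\kappa t^{\kappa-1}\zeta u_n,\qquad\theta:=\frac{\sigma_n(u_n)}{1+u_n}\in[0,K].
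\]
Here
\[
\widetilde L:=\zeta L\zeta^{-1}=a\,\partial_x^2+(b+2a\tanh x)\,\partial_x+(c+a+b\tanh x)
\]
satisfies Assumption \ref{asp:L} with a constant depending only on $\nu$. The dual Sobolev embedding $L_1\subset H_8^{-8/5}$ gives
\[
\E\int_0^T\|f(t)\|_{H_8^{-8/5}}^8\,\ud t\le N\int_0^Tt^{-4/5}\,\E X_t^8\,\ud t\le N.
\]
Multiplication by $\zeta$ is bounded on every $H_8^\eta$ and $H_8^\eta(\ell_2)$, so $w\in\cH$. Apply Theorem \ref{thm:Krylov} with the $K$-Lipschitz coefficient $g(t,x,z)=\theta(t,x)(z+t^\kappa\zeta(x))$. It yields $\E\|w\|_{C^\delta([0,T]\times\R)}^8\le N$, which is the first bound. The second follows from
\[
\int_\R(\zeta u_n(t))^q\,\ud x\le t^{-\kappa(q-1)}(\sup w)^{q-1}X_t,
\]
the Cauchy--Schwarz inequality, and $\kappa(q-1)=99/100<1$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Give the finite measures the weak topology, and give $C((0,T]\times\R)$ the locally uniform topology. By Lemma \ref{lem:uniform} and the Arzel\`a--Ascoli theorem, the laws of $(\cD,u_n)$ are tight. Along a subsequence, Skorokhod's theorem provides copies $(\cD_n,u_n)$ that converge almost surely to some $(\cD,u)$. The limit $\cD$ has the prescribed law, and $u\ge0$. Fatou's lemma gives
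\[
\E\sum_{j\in\Z}(1+j^2)^{-1}\sup_{D_j\cap\{t>0\}}(t^\kappa u)^8<\infty.
\]
So $t^\kappa u(t,x)/(1+|x|)$ is almost surely bounded. As $u$ is continuous, $u\in C((0,T];\Ctem)$.

Since $q>2$ and $\sigma_n(z)\le K(1+z)$, Lemma \ref{lem:uniform} and Vitali's theorem show that
\begin{equation}\label{eq:L2}
u_n\to u\quad\text{and}\quad\sigma_n(u_n)\to\sigma(u)\qquad\text{in }L_2(\Omega\times D_j)\text{ for every }j.
\end{equation}
Fix $\varphi\in C_c^\infty(\R)$, and let $\mu_0^n$ and $L_n$ be the measure and the operator given by $\cD_n$. For $t>0$ put
\begin{align*}
M_n(t)&:=(u_n(t),\varphi)-(\mu_0^n,\Theta_n*\varphi)-\int_0^t(u_n,L_n^*\varphi)\,\ud r,
&S_n(t)&:=\int_0^t\|\varphi\,\sigma_n(u_n)\|_2^2\,\ud r,\\
M(t)&:=(u(t),\varphi)-(\mu_0,\varphi)-\int_0^t(u,L^*\varphi)\,\ud r,
&S(t)&:=\int_0^t\|\varphi\,\sigma(u)\|_2^2\,\ud r,
\end{align*}
and let all four processes vanish at $t=0$. We have $L_n^*\varphi\to L^*\varphi$ boundedly and pointwise. By \eqref{eq:L2}, for each $t$, $S_n(t)\to S(t)$ in $L_1(\Omega)$ and $M_n(t)\to M(t)$ in probability. The process $M_n$ is a continuous martingale with bracket $S_n$, so the Burkholder--Davis--Gundy inequality and Lemma \ref{lem:uniform} give
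\[
\E|M_n(t)|^q\le N\,\E S_n(T)^{q/2}\le N_\varphi.
\]
Hence $M_n(t)\to M(t)$ in $L_2(\Omega)$.

Let $0\le s<t\le T$. The increments of $M_n$ and $M_n^2-S_n$ over $[s,t]$ are orthogonal to every bounded continuous function of $\cD_n$ and of finitely many values $u_n(r,x)$ with $0<r\le s$. These identities pass to the limit. Thus $M$ and $M^2-S$ are martingales for the filtration generated by $\cD$ and $u$. The process $M$ is continuous on $(0,T]$. It is also continuous at $0$, since Doob's inequality gives $\E\sup_{r\le t}M(r)^2\le4\,\E S(t)\to0$ as $t\downarrow0$. Both processes remain martingales under the usual augmentation.

It remains to recover the noise, which is done in the standard way \cite{KS88,Wal86}. By linearity in $\varphi$ and the identity $\langle M\rangle=S$, the martingales $M$ extend to a continuous orthogonal martingale measure $M(\ud t,\ud x)$ with intensity $\sigma(u)^2\,\ud x\,\ud t$. Adjoin an independent white noise $\xi'$ and set
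\[
\xi(\ud t,\ud x):=\frac{\mathbf 1_{\{\sigma(u)>0\}}}{\sigma(u)}\,M(\ud t,\ud x)+\mathbf 1_{\{\sigma(u)=0\}}\,\xi'(\ud t,\ud x).
\]
This martingale measure has intensity $\ud x\,\ud t$, so it is a white noise by L\'evy's characterization. Since $\sigma(u)\,\xi(\ud t,\ud x)=M(\ud t,\ud x)$, the identity \eqref{eq:weak} holds.
\end{proof}

\end{document}
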